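\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title{Gap sequences, nodal curves, and the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

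\begin{document}

\begin{abstract}
We study how many Weierstrass semigroups occur on pointed curves of genus $g$. We show that a sparse linear system can be built into a complete linear series on an irreducible nodal curve whose genus is proportional to the size of the system. Applying this to recent factorizations of the Fourier matrix, we prove that every numerical semigroup with multiplicity $m$ and conductor at most $m+\eps m/\sqrt{\log m}$ occurs on such a curve, so that its monomial curve is smoothable. We also prove that pairs of points on nodal curves have superexponentially many semigroups. For a fixed number $n\ge 3$ of points on smooth curves we determine the order of growth: there are $\exp(\Theta(g\log g))$ semigroups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an integral projective curve of arithmetic genus $g$ with distinct smooth points $p_1,\ldots,p_n$. The pole orders of the functions regular away from these points form the {\it Weierstrass semigroup} $S(X,p_1,\ldots,p_n)\subset\Z_{\ge0}^n$. It carries the same information as the numbers $h^0(a_1p_1+\ldots+a_np_n)$, which are the basic discrete data in Polishchuk's moduli theory \cite{Po}. They decide which of the affine charts $\widetilde{\UU}^{ns}_{g,n}(\ba)$ contain a given curve. For $n=1$ each numerical semigroup $S$, with gaps $\ell_1<\ldots<\ell_g$, has its own affine moduli scheme $\widetilde{\UU}_{g,1}[\ell_1,\ldots,\ell_g]$, a cone whose vertex is the monomial curve $C^S$ (see also Pinkham \cite{Pi}). This cone is never empty, but it need not contain a smooth curve, or even a smoothable one. Hurwitz asked which semigroups occur on smooth curves. We consider the quantitative form of his question: how many semigroups occur on smooth curves, and how many on their nodal degenerations?

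The number of all numerical semigroups of genus $g$ is asymptotic to a constant times $((1+\sqrt5)/2)^g$, by a theorem of Zhai \cite{Z}. Buchweitz \cite{B} found the first ones for which $C^S$ is not smoothable. In the other direction, Eisenbud and Harris \cite{EH} and Komeda \cite{Kom} realized the primitive semigroups of weight less than $g$, and Pflueger \cite{Pf} extended their method to many nonprimitive semigroups of small effective weight. Since the weight is the size of a partition, only $\exp(O(\sqrt g))$ semigroups have weight less than $g$. Kaplan and Ye \cite{KY} showed that Buchweitz's obstruction also applies to a set of density zero.

Our first result imposes no condition on a semigroup except a bound on its conductor. It allows weights of order $g^2/\log g$, far beyond the dimension of $\MM_{g,1}$. By a {\it nodal curve} we always mean an integral projective curve with at most nodes.

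\medskip

\noindent
{\bf Theorem A.} {\it There is an absolute constant $\eps>0$ with the following properties.

\noindent
(i) Let $S$ be a numerical semigroup with multiplicity $m\ge2$ and conductor
$$c\le m+\frac{\eps m}{\sqrt{\log m}}.$$
Then $S$ is the Weierstrass semigroup of a smooth point on a nodal curve. In particular, the monomial curve $C^S$ is smoothable.

\noindent
(ii) For all large $g$, at least $\exp(\eps g/\sqrt{\log g})$ semigroups occur at smooth points of nodal curves of genus $g$.}

\medskip

Monomial curves are very special in this respect. Mumford's dimension count \cite{Mu} produces non-smoothable branches with multiplicity $m$ and conductor $c$ as soon as $c-m$ exceeds a constant multiple of $\sqrt m$.

The semigroup of a pair of points is described by two gap sequences and a permutation (see Kim \cite{Kim}). We show that an arbitrary permutation of about $g/\sqrt{\log g}$ letters can be encoded in it.

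\medskip

\noindent
{\bf Theorem B.} {\it There is an absolute constant $\eps>0$ such that for all large $g$, at least $\exp(\eps g\sqrt{\log g})$ semigroups occur at pairs of smooth points on nodal curves of genus $g$. In particular, their number grows faster than any exponential function of $g$.}

\medskip

For three or more points we can work with smooth curves, and the answer is sharp up to the constant in the exponent.

\medskip

\noindent
{\bf Theorem C.} {\it Fix $n\ge3$, and let $W_n(g)$ be the number of Weierstrass semigroups of $n$-tuples of distinct points on smooth curves of genus $g$. There is a constant $C_n$ such that for $g\ge12$,
$$\lfloor g/12\rfloor^{\lfloor g/12\rfloor}\le W_n(g)\le g^{C_ng}.$$}

The main step towards Theorems A and B is Theorem \ref{real-thm}. It says that the vanishing orders of a space $V$ of polynomials can be reproduced as pole orders on a nodal curve of genus $O(s)$, provided the {\it values} of the polynomials in $V$ are described by a linear system with $s$ nonzero coefficients. A semigroup prescribes {\it coefficients} of polynomials, and the passage from coefficients to values at the $r$th roots of unity is the Fourier transform. We then use the recent theorem that the Fourier transform can be computed in $O(r\sqrt{\log r})$ operations. That bound is due to Alman, following work of OpenAI and others; we quote it in the form proved by Lixi Ye \cite{Ye}, whose Section 14.3 gives the history. Theorem C does not depend on it.

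Several of our tools have older relatives. Encoding equations in a geometric configuration is the idea behind Mn\"ev--Vakil universality \cite{V}; here the point is that the genus stays linear in the size of the input. Our nodes are the edges of the Tanner graph \cite{T} of a linear system. Covers with a prescribed direct image are studied in \cite{DP}. The lower bound in Theorem C uses dominant terms of a soliton determinant, as in \cite{KW}. The upper bound is a B\'ezout count of zero patterns in the manner of Heintz \cite{He}, applied to the divisor classes of \cite[Sec.\ 2.5]{Po}.

We fall short of answering the counting question for one or two points. The curves in Theorems A and B are singular, and we do not know whether they can be smoothed without changing the semigroup. In particular, we do not decide whether the number of Weierstrass semigroups of single points on smooth curves grows exponentially. Remarks \ref{final-rems} show that a subexponential upper bound valid for nodal curves would imply a lower bound in linear complexity.

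Section \ref{jets-sec} contains the construction of curves from linear systems. Theorems A and B are deduced from it in Section \ref{fourier-sec}, and Theorem C is proved in Section \ref{three-sec}.

\medskip

\noindent
{\it Notation and conventions.} We work over $\C$, genus means arithmetic genus, and logarithms are natural. The multiplicity of a numerical semigroup is its least positive element, and its conductor is one more than its largest gap.

For $\ba\in\Z_{\ge0}^n$ write $h^0(\ba)=h^0(\sum a_ip_i)$, and let $\be_i$ be the $i$th unit vector. We have $\ba\in S(X,p_1,\ldots,p_n)$ if and only if $h^0(\ba)>h^0(\ba-\be_i)$ for every $i$ with $a_i>0$. Conversely, if $a_i>0$ then $h^0(\ba)>h^0(\ba-\be_i)$ if and only if the semigroup contains some $\bb\le\ba$ with $b_i=a_i$. Thus the semigroup and the function $h^0$ determine each other.

\section{Linear series with prescribed jets}\label{jets-sec}

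\subsection{Sparse linear systems}

\begin{defi}
The {\it size} of a homogeneous system of linear equations is the larger of the number of its unknowns and the total number of its nonzero coefficients. A system with distinguished unknowns $y_1,\ldots,y_r$ {\it presents} a subspace $U\subset\C^r$ if $U$ is the set of values of $(y_1,\ldots,y_r)$ on its solutions. We denote by $\sigma(U)$ the least size of a system presenting $U$. Note that $\sigma(U)\ge r$.
\end{defi}

\begin{lem}\label{normal-lem}
If $\sigma(U)\le s$, then $U$ is presented by a system with at most $3s$ equations and at most $3s$ undistinguished unknowns, in which every equation involves one, two or three unknowns, every $y_j$ occurs in at most one equation, and every other unknown occurs in at most three.
\end{lem}

\begin{proof}
Start with a system of size at most $s$ and discard the zero equations. If an unknown $x$ has $l$ occurrences, replace them by new unknowns $x^{(1)},\ldots,x^{(l)}$ and add the equations $x=x^{(1)}$, $x^{(1)}=x^{(2)},\ldots,x^{(l-1)}=x^{(l)}$. This adds at most $s$ unknowns and $s$ equations. Next, replace each original equation $c_1x_1+\ldots+c_lx_l=0$ by
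$$v_1=c_1x_1,\qquad v_i=v_{i-1}+c_ix_i\ \ (2\le i\le l),\qquad v_l=0,$$
where the $v_i$ are new. This uses at most $s$ further unknowns and $2s$ equations.
\end{proof}

\subsection{A nodal curve that solves a linear system}\label{nodal-sec}

Let $P_r=H^0(\P^1,\OO(r-1))$ be the space of polynomials in $u$ of degree less than $r$. Fix distinct points $\alpha_1,\ldots,\alpha_r\in\A^1$, and let $\ev:P_r\to\C^r$ be the isomorphism given by evaluation at these points. Fix also a divisor
$$Z=k_1z_1+\ldots+k_nz_n,\qquad k_i>0,\quad \sum k_i=r,$$
where the $z_i\in\P^1$ are distinct from each other and from the $\alpha_j$. For a subspace $V\subset P_r$ and an effective divisor $D$, let $V(-D)$ denote the subspace of sections in $V$ that vanish on $D$.

\begin{prop}\label{nodal-prop}
Let $V\subset P_r$ be a nonzero subspace with $\sigma(\ev(V))\le s$. Then there exist a nodal curve $Y$ of genus at most $41s$, distinct smooth points $z'_1,\ldots,z'_n\in Y$, and a line bundle $L$ with $0\le\deg L\le51s$, such that
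$$h^0\bigl(L(-\textstyle\sum a_iz'_i)\bigr)=\dim V(-\sum a_iz_i)\qquad\text{for }\ 0\le a_i\le k_i.$$
\end{prop}

\begin{proof}
Present $\ev(V)$ by a system as in Lemma \ref{normal-lem}. Attach to its equations and to its undistinguished unknowns distinct points $u_1,\ldots,u_N\in\A^1$, different from the $z_i$ and the $\alpha_j$. Here $N\le6s$ and $r\le s$.

\noindent
{\bf Step 1}. We first construct the normalization of $Y$. Set $d=N+2r$, and let $Q\in H^0(\P^1,\OO(d))$ have divisor $Z+\sum\alpha_j+\sum u_i$. On $\P^1\times\P^1$, with coordinates $(u,w)$, consider the curve of bidegree $(d,5)$
$$T:\quad Q(u)+wG(u,w)=0,$$
where $G$ is a general form of bidegree $(d,4)$. The base points of this family are given by $w=Q=0$, and at these points the derivative of the equation in $w$ is $G(u,0)\ne0$. By Bertini's theorem $T$ is smooth. It is ample, hence connected, and its genus is $4(d-1)$.

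Put $z'_i=(z_i,0)$. The scheme $T\cap\{w=0\}$ is cut out on the line $w=0$ by $Q$, so the divisor $Z'=\sum k_iz'_i$ on $T$ is the subscheme $Z\times\{0\}$. The curve $T$ also contains the points $(\alpha_j,0)$. Its fiber over $u_i$ consists of $(u_i,0)$ and four points $q_{i1},\ldots,q_{i4}$, whose $w$-coordinates are distinct, finite and nonzero.

\noindent
{\bf Step 2}. Set $e=N+r-1$. The line bundle $\OO(e-d,-3)=\OO(-r-1,-3)$ has no $H^0$ and no $H^1$. Hence the sections of $\OO_T(e,2)$ are exactly the expressions
$$F=f_0(u)+f_1(u)w+f_2(u)w^2,\qquad \deg f_j\le e.$$
Require $F$ to vanish at all the points $(u_i,0)$. Then $f_0=f\Pi$, where $\Pi=\prod(u-u_i)$ and $f\in P_r$. The polynomial $f$ and the $N$ vectors
$$\xi_i=(f_1(u_i),f_2(u_i))\in\C^2$$
can be chosen independently, because $e\ge N-1$. The four values $F(q_{i1}),\ldots,F(q_{i4})$ are pairwise independent linear forms in $\xi_i$. Also, $F|_{Z'}=f\Pi|_Z$, and $\Pi\in H^0(\P^1,\OO(N))$ vanishes nowhere on $Z$. So for $0\le a_i\le k_i$,
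\begin{equation}\label{jet-eq}
F\text{ vanishes on }\textstyle\sum a_iz'_i\quad\Longleftrightarrow\quad f\text{ vanishes on }\sum a_iz_i.
\end{equation}

\noindent
{\bf Step 3}. We now interpret each unknown as a linear form in $F$, and give it some {\it terminals}: points of $T$ where the value of $F$ is a nonzero multiple of that unknown.

Put $y_j=f(\alpha_j)$. Its terminal is $(\alpha_j,0)$. If $u_i$ is attached to an undistinguished unknown $x$, require $F(q_{i4})=0$. This confines $\xi_i$ to a line, and we let $x$ be a linear coordinate on that line. The terminals of $x$ are $q_{i1},q_{i2},q_{i3}$.

Suppose that $u_i$ is attached to an equation $c_1x_1+\ldots+c_lx_l=0$, with $1\le l\le3$ and all $c_j\ne0$. As $\xi_i$ varies, the first three values on this fiber are subject to exactly one relation
$$\beta_1F(q_{i1})+\beta_2F(q_{i2})+\beta_3F(q_{i3})=0,$$
and all $\beta_j$ are nonzero. We require
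\begin{equation}\label{glue-eq}
\beta_jF(q_{ij})=c_jx_j\ \ (j\le l),\qquad F(q_{ij})=0\ \ (l<j\le3).
\end{equation}
These conditions can be met by a choice of $\xi_i$ if and only if $\sum c_jx_j=0$. Therefore the polynomials $f$ arising from sections $F$ that satisfy all our requirements are exactly the elements of $V$.

For each condition of the first kind in \eqref{glue-eq}, pair $q_{ij}$ with a terminal of $x_j$. By Lemma \ref{normal-lem} there are enough terminals to use each of them at most once. Let $Y$ be obtained from $T$ by gluing each pair into a node. Let $B$ be the sum of the points at which we required $F$ to vanish. The paired points, the points of $B$, and the points $z'_i$ are all distinct. Each condition of the first kind identifies the fibers of $\OO_T(e,2)(-B)$ at two paired points. These identifications define a line bundle $L_0$ on $Y$, whose sections are the $F$ satisfying all the requirements. Thus $F\mapsto f$ is a surjection $H^0(Y,L_0)\to V$.

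There are at most $9s$ nodes, so the genus of $Y$ is at most $4(N+2r)+9s\le41s$. Also $\deg L_0\le5e+2d\le7N+9r\le51s$.

\noindent
{\bf Step 4}. Let $H$ be the kernel of $H^0(Y,L_0)\to V$. Choose a sum $R$ of $\dim H$ general points of $Y$, so that $H\to H^0(L_0|_R)$ is an isomorphism. For $L=L_0(-R)$ the map $H^0(Y,L)\to V$ is then an isomorphism. Since $V\ne0$, we have $\deg L\ge0$. The assertion now follows from \eqref{jet-eq}.
\end{proof}

\subsection{From line bundles to functions}

A double cover turns the vanishing orders of any complete linear series into pole orders of functions.

\begin{prop}\label{double-prop}
Let $Y$ be a nodal curve of genus $h$ with distinct smooth points $z_1,\ldots,z_n$, and let $L$ be a line bundle of degree $e\ge0$. Let $M_1,\ldots,M_n$ be positive integers with
$$\sum M_i\ge2e+6h+1.$$
Then there is a nodal curve $X$ of genus $\sum M_i-h^0(L)$, with distinct smooth points $p_1,\ldots,p_n$, such that $h^1(\sum M_ip_i)=0$ and
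\begin{equation}\label{double-eq}
h^0\bigl(\textstyle\sum(M_i-a_i)p_i\bigr)=1+h^0\bigl(L(-\sum a_iz_i)\bigr)\qquad\text{for }\ 0\le a_i\le M_i.
\end{equation}
If $Y$ is smooth then so is $X$.
\end{prop}

\begin{proof}
Put $D=\sum M_iz_i$.

\noindent
{\bf Step 1}. We enlarge $E_0=\OO_Y\oplus L$ until it has no $H^1$. Let $y$ be its nowhere vanishing section $(1,0)$. Suppose that $E_j\supset E_0$ has been constructed, that $y$ vanishes nowhere as a section of $E_j$, and that $H^1(E_j)\ne0$. By duality there is a nonzero map $\varphi:E_j\to\omega_Y$. Choose a smooth point $q$ outside $D$ with $\varphi(q)\ne0$, and a line $\ell\subset E_j|_q$ such that $\varphi(\ell)\ne0$ and $y(q)\notin\ell$. Let $E_{j+1}\subset E_j(q)$ be the sheaf of sections whose polar part at $q$ lies in $\ell$.

The kernel of $E_j|_q\to E_{j+1}|_q$ is $\ell$, so $y$ still vanishes nowhere. The map $\varphi$ does not extend to $E_{j+1}$, so $h^1$ drops. Since the Euler characteristic rises by one, $h^1$ drops by exactly one and $H^0$ is unchanged.

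We have $h^0(L)\le e+1$, hence $h^1(L)\le h$ and $h^1(E_0)\le2h$. After at most $2h$ steps we obtain a bundle $E$ with
$$H^0(E)=\C y\oplus H^0(L),\qquad H^1(E)=0.$$
The quotient $L'=E/\OO_Yy$ is a line bundle with $e\le\deg L'\le e+2h$, and the natural map $L\to L'$ is an isomorphism near $D$.

\noindent
{\bf Step 2}. Let $\rho:\P(E)\to Y$ be the $\P^1$-bundle with $\rho_*\OO(1)=E$. The zero locus of $y$ is a section $\Gamma\simeq Y$, and $\OO(1)|_\Gamma\simeq L'$. Set
$$A=\OO_Y(D)\otimes(L')^{-2},\qquad\NN=\OO(2)\otimes\rho^*A,$$
so that $\NN|_\Gamma\simeq\OO_Y(D)$ and $\deg A\ge2h+1$.

For any point $x\in Y$, with ideal sheaf $I_x$, we have $\chi(A\otimes I_x)>h-1=\chi(\omega_Y)$. Hence $\Hom(A\otimes I_x,\omega_Y)=0$ and $H^1(A\otimes I_x)=0$. So $A$ is globally generated and has no $H^1$. The same holds for $L'\otimes A$, and therefore for the extension $E\otimes A$. By the exact sequence
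$$0\to\OO(1)\otimes\rho^*A\xrightarrow{\ y\ }\NN\to\NN|_\Gamma\to0,$$
the canonical section of $\OO_Y(D)$ lifts to a section $\nu$ of $\NN$. Define $X\subset\P(E)$ by
$$\nu+yb=0,$$
where $b\in H^0(\OO(1)\otimes\rho^*A)$ is general. Then $X\cap\Gamma$ is the divisor $D$ on $\Gamma$. Let $p_i\in\Gamma$ be the point over $z_i$.

\noindent
{\bf Step 3}. We check that $X$ is a nodal curve. The value $b(p_i)$ is general, so on the fiber of $\rho$ through $p_i$ the equation has a simple zero at $p_i$. Since every fiber meets $\Gamma$, no fiber is contained in $X$. Thus $\pi=\rho|_X$ is finite and flat of degree $2$, and it is \'etale at the points $p_i$.

Our family of equations has no base points other than the $p_i$. By Bertini's theorem $X$ is smooth over the smooth locus of $Y$, and it meets the fiber over each node in two distinct points. So $\pi$ is \'etale over the nodes, and $X$ has only nodes, all lying over nodes of $Y$.

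The discriminant of $\pi$ is a section of $(L'\otimes A)^2$, which has positive degree. Hence some fiber of $\pi$ is a single point, and this is a smooth point of $X$. Every irreducible component of $X$ maps onto $Y$, so it passes through that point. Therefore $X$ is irreducible.

\noindent
{\bf Step 4}. The section $y$ identifies $\OO_X(1)$ with $\OO_X(\sum M_ip_i)$. Since $R\rho_*\OO(-1)=0$, we have $\pi_*\OO_X(1)=E$. Hence $h^1(\sum M_ip_i)=0$, and $H^0(\sum M_ip_i)$ is the direct sum of the constants and the functions $F/y$ with $F\in H^0(L)$. For $a_i\le M_i$ the divisor $\sum a_ip_i$ on $X$ is a subscheme of $X\cap\Gamma$, where it corresponds to $\sum a_iz_i$. So $F/y$ lies in $H^0(\sum(M_i-a_i)p_i)$ if and only if $F$ vanishes on $\sum a_iz_i$ as a section of $L$. This proves \eqref{double-eq}. The genus is given by the Riemann--Roch theorem.
\end{proof}

Since $2\cdot51s+6\cdot41s+1\le400s$, the two propositions give the following result.

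\begin{thm}\label{real-thm}
In the notation of Section \ref{nodal-sec}, let $V\subset P_r$ be a nonzero subspace with $\sigma(\ev(V))\le s$. Let $M_i\ge k_i$ be integers with $\sum M_i\ge400s$. Then there is a nodal curve $X$ of genus $\sum M_i-\dim V$, with distinct smooth points $p_1,\ldots,p_n$, such that $h^1(\sum M_ip_i)=0$ and
$$h^0\bigl(\textstyle\sum(M_i-a_i)p_i\bigr)=1+\dim V(-\sum a_iz_i)\qquad\text{for }\ 0\le a_i\le k_i.$$
\end{thm}

\section{One and two marked points}\label{fourier-sec}

\subsection{The Fourier matrix}

From now on $\alpha_1,\ldots,\alpha_r$ are the $r$th roots of unity. In the monomial basis of $P_r$ the map $\ev$ is the Fourier matrix $\Phi_r$, that is, the character table of $\Z/r$. We use the following statement, which is the upper bound of \cite[Thm.\ 14.2]{Ye} for the group $\Z/r$ and the least depth exceeding $\sqrt{\log_2r}$.

\begin{thm}[\cite{Ye}]\label{Ye-thm}
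There is an absolute constant $K_0$ such that for every $r\ge2$ the matrix $\Phi_r$ is a product $A_l\cdots A_1$ of complex matrices, not necessarily square, having at most $K_0r\sqrt{\log r}$ nonzero entries altogether.
\end{thm}

Let $\sigma_r$ be the value of $\sigma$ on the graph of $\Phi_r$, a subspace of $\C^{2r}$.

\begin{lem}\label{fourier-lem}
(i) One has $\sigma_r\le Kr\sqrt{\log r}$ for $r\ge2$, where $K=2K_0$.

\noindent
(ii) Suppose that $V\subset P_r$ is defined by linear equations on the coefficients of a polynomial, having at most $r$ nonzero terms in total. Then $\sigma(\ev(V))\le2\sigma_r$.
\end{lem}

\begin{proof}
(i) Take a factorization as in Theorem \ref{Ye-thm}, with $\nu$ nonzero entries. For $i=1,\ldots,l-1$ in turn, delete the zero rows of $A_i$ and the corresponding columns of $A_{i+1}$. The product is unchanged, and since it is invertible, $A_l$ has no zero row either. Now the factors have at most $\nu$ rows altogether, and $r\le\nu$. Hence the system of vector equations $x_i=A_ix_{i-1}$, $1\le i\le l$, has size at most $2\nu$. With $(x_0,x_l)$ distinguished, it presents the graph of $\Phi_r$.

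\noindent
(ii) Add the equations of $V$ to a system presenting the graph, and keep only the values as distinguished unknowns. The size is at most $\sigma_r+r\le2\sigma_r$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{prop}\label{one-prop}
Let $r\ge2$. Every numerical semigroup $S$ with multiplicity $m\ge800\sigma_r$ and conductor less than $m+r$ occurs at a smooth point of a nodal curve.
\end{prop}

\begin{proof}
Put $M=m+r-1$ and $Z=r\cdot0$. Let $V\subset P_r$ be spanned by the monomials $u^{M-x}$, where $x\in S$ and $m\le x\le M$. By Lemma \ref{fourier-lem}(ii), Theorem \ref{real-thm} applies with $s=2\sigma_r$. It gives a pointed nodal curve $(X,p)$ with
$$h^0(jp)=1+\#\{x\in S\mid m\le x\le j\}\qquad\text{for }\ m-1\le j\le M.$$
So $S(X,p)$ agrees with $S$ on $[0,M]$. Since $h^1(Mp)=0$, it contains all larger integers, as does $S$.
\end{proof}

Fix $\eps>0$ with $\eps\le1/4$ and $1600K\eps\le1$, and let $S$ be as in Theorem A(i). If $c=m$ then $S$ occurs at a general point of a smooth curve. Otherwise put $r=c-m+1$. Then
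$$r\le2(c-m)\le\frac{2\eps m}{\sqrt{\log m}}\le m,\qquad 800\sigma_r\le800Kr\sqrt{\log m}\le m.$$
By Proposition \ref{one-prop}, $S=S(X,p)$ for a nodal curve $X$. The curve $C^S$ lies in the closure of the $\G_m$-orbit of $(X,p)$ in $\widetilde{\UU}_{g,1}[\ell_1,\ldots,\ell_g]$ (see \cite[Sec.\ 4.2]{Po}); this degeneration is given by the Rees algebra of the filtration by pole order. Nodal curves are smoothable and smoothability is a closed condition, so $C^S$ is smoothable.

For part (ii), let $g$ be large, and put $k=\lfloor\eps g/(4\sqrt{\log g})\rfloor$ and $m=g+1-k$. For each $k$-element subset $G\subset\{m+1,\ldots,m+2k\}$, the set
\begin{equation}\label{SG-eq}
S_G=\{0\}\cup(\Z_{\ge m}\setminus G)
\end{equation}
is a semigroup of genus $g$, because $2k<m$. Its conductor is at most $m+2k+1$. Since $3g/4\le m\le g$, we have $2k+1\le3k\le\eps m/\sqrt{\log m}$. So part (i) applies to all these semigroups, and there are $\binom{2k}{k}\ge2^k$ of them. Decreasing $\eps$ gives part (ii). \qed

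\subsection{Proof of Theorem B}

Keep $\eps\le1/4$ with $1600K\eps\le1$. For large $g$ put
$$k=\lfloor\eps g/\sqrt{\log g}\rfloor,\qquad r=2k,\qquad Z=k\cdot0+k\cdot\infty.$$
For a permutation $w$ of $\{0,\ldots,k-1\}$, let $V_w\subset P_r$ be spanned by the polynomials
$$u^i+u^{r-1-w(i)},\qquad 0\le i<k.$$
The $i$th of them vanishes to order $i$ at $0$ and to order $w(i)$ at $\infty$. The subspace $V_w$ is defined by $k$ equations with two terms each, so $\sigma(\ev(V_w))\le2\sigma_r$. Since $r\le g$, we have $800\sigma_r\le1600K\eps g\le g$.

Apply Theorem \ref{real-thm} with $M_1=k$ and $M_2=g$. We get a nodal curve of genus $g$ with two smooth points such that
$$h^0\bigl((k-a)p_1+(g-b)p_2\bigr)=1+\#\{i\mid i\ge a,\ w(i)\ge b\}\qquad\text{for }\ 0\le a,b\le k.$$
The right-hand side determines $w$. Hence at least $k!$ semigroups occur, and $\log k!\sim\eps g\sqrt{\log g}$. Decreasing $\eps$ completes the proof. \qed

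\begin{rems}\label{final-rems}
1. The classical fast Fourier transform gives only $\sigma_r=O(r\log r)$. With this bound the proof of Theorem B would produce just exponentially many semigroups.

\noindent
2. Let $W^{\rm nod}(g)$ be the number of semigroups at smooth points of nodal curves of genus $g$. Apply Proposition \ref{one-prop} to the semigroups \eqref{SG-eq} with $k=\lfloor r/2\rfloor-1$ and $g=801\sigma_r$. This gives
$$W^{\rm nod}(801\sigma_r)\ge2^{\lfloor r/2\rfloor-1}.$$
So a bound $W^{\rm nod}(g)=\exp(o(g))$ would force $\sigma_r/r\to\infty$, and an upper bound matching Theorem A(ii) would force $\sigma_r$ to be of order $r\sqrt{\log r}$. For acyclic circuits a lower bound of this order has been proved by OpenAI (see \cite[Sec.\ 14.3]{Ye}). Our linear systems may contain cycles, and we do not claim that Theorem A is optimal.
\end{rems}

\section{Three or more points on smooth curves}\label{three-sec}

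\subsection{The lower bound in Theorem C}

With three points there are about $g^2$ divisors of degree $g-1$ to test, and we can make about $g$ of them effective independently. Since these conditions are transversal, they survive smoothing.

Given $k\ge1$ and points $z_1,z_2,z_3$ on a curve, set
$$E_{j,c}=3jz_1+cz_2+(4k-3j-c)z_3,\qquad 1\le j\le k,\quad 0\le c\le k.$$

\begin{lem}\label{soliton-lem}
For every function $w:\{1,\ldots,k\}\to\{0,\ldots,k\}$ there is a smooth curve $Y$ of genus $k$, with distinct points $z_1,z_2,z_3$ and a line bundle $L$ of degree $5k-1$, such that $H^0(L(-E_{j,c}))\ne0$ if and only if $c=w(j)$.
\end{lem}

\begin{proof}
For small $t\ne0$ let $Y_t$ be obtained from $\P^1$ by gluing $a_i=it$ to $b_i=-i$, for $i=1,\ldots,k$. Take $(z_1,z_2,z_3)=(0,1,\infty)$. For $\gamma\in(\C^*)^k$ let $L_\gamma$ be the line bundle of degree $5k-1$ obtained from $\OO(5k-1)$ by the gluing conditions
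$$f(a_i)=\gamma_it^{k+2i}f(b_i).$$
The $\gamma_i$ are coordinates on the corresponding component of the Picard scheme of $Y_t$.

The sections of $\OO(5k-1)$ vanishing on $E_{j,c}$ have the basis $u^{3j+l}(1-u)^c$, $0\le l<k$. So the cohomology of $L_\gamma(-E_{j,c})$ is computed by a square matrix, with determinant
$$\tau_{j,c}=\det\Bigl(a_i^{3j+l}(1-a_i)^c-\gamma_it^{k+2i}b_i^{3j+l}(1-b_i)^c\Bigr)_{1\le i\le k,\ 0\le l<k}.$$
Expand it as a sum over the subsets $I$ of rows in which the second summand is taken. Each term is a multiple of a Vandermonde determinant. For $|I|=\rho$ its order in $t$ is exactly
$$3j(k-\rho)+\binom{k-\rho}{2}+\sum_{i\in I}(k+2i).$$
For fixed $\rho$ the minimum is attained only at $I=\{1,\ldots,\rho\}$, and in passing from $\rho-1$ to $\rho$ this minimum changes by $3(\rho-j)$. So the least order $\nu_j$ is attained by exactly two terms, those with $I=\{1,\ldots,j-1\}$ and $I=\{1,\ldots,j\}$. It follows that $t^{-\nu_j}\tau_{j,c}$ is a polynomial in $(t,\gamma)$ whose value at $t=0$ is
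$$\mu_{j,c}\,\gamma_1\cdots\gamma_{j-1}\bigl(1+\kappa_j(1+j)^c\gamma_j\bigr),$$
where $\mu_{j,c}$ and $\kappa_j$ are nonzero constants and $\kappa_j$ does not depend on $c$.

At the point $t=0$, $\gamma_j=-\kappa_j^{-1}(1+j)^{-w(j)}$, these polynomials vanish exactly for $c=w(j)$. The $k$ vanishing ones have an invertible Jacobian matrix with respect to $\gamma$. By the implicit function theorem both properties hold at some point $(t,\gamma)$ with $t\ne0$ small.

Fix this $t$, and take a smoothing of $Y_t$ over a disc, with sections through $z_1,z_2,z_3$. Its relative Picard scheme is smooth over the disc. Near $L_\gamma$, the locus where $H^0(L(-E_{j,c}))\ne0$ is cut out by the determinant of cohomology, a holomorphic function whose restriction to the central fiber is $\tau_{j,c}$ up to a unit. A second application of the implicit function theorem gives the required line bundle on a nearby smooth fiber.
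\end{proof}

Let $g\ge12$ and $k=\lfloor g/12\rfloor$. Apply Proposition \ref{double-prop} to the pair $(Y,L)$ of Lemma \ref{soliton-lem}, with $(M_1,M_2,M_3)=(4k,4k,g-4k)$. This is allowed, since $\sum M_i\ge16k>2(5k-1)+6k+1$. As $h^0(L)=4k$, we get a smooth curve of genus $g$ with three marked points. By \eqref{double-eq} its semigroup determines all the numbers $h^0(L(-E_{j,c}))$, and hence determines $w$. Thus $W_3(g)\ge(k+1)^k$. Adding further marked points shows that $W_n(g)\ge W_3(g)$ for $n\ge3$.

\subsection{The upper bound in Theorem C}

Put $N=n+4g+6$, and denote the marked points on $\overline{\MM}=\overline{\MM}_{g,N}$ by $p_1,\ldots,p_n,q_0,\ldots,q_{4g+5}$. Let $d=3g-3+N$ be the dimension of $\overline{\MM}$, and let $\Psi$ be the sum of all the $\psi$-classes. Recall that $\lambda$ and the $\psi$-classes are nef (see \cite[Ch.\ XIV]{ACG}). For an integral closed substack $W\subset\overline{\MM}$ set
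$$\delta(W)=\Psi^{\dim W}\cdot[W]\ge0.$$

Let $D$ be a divisor of degree $g-1$ supported at the marked points, with coefficients $a_1,\ldots,a_N$. The inverse of the determinant of cohomology of $\OO(D)$ has a canonical section $\theta_D$, which vanishes exactly where $H^0(\OO(D))\ne0$. Adding or removing one marked point at a time, as in \cite[Sec.\ 2.5]{Po}, we find that this line bundle has class
$$\sum_{i=1}^N\frac{a_i(a_i+1)}{2}\,\psi_i-\lambda.$$
We only use divisors with $-1\le a_i\le2g+2$. Put $B=(2g+3)^2$. If $\LL$ is one of these line bundles, or the square of one, then $B\Psi-c_1(\LL)$ is nef. Hence for a section of $\LL$ which is not identically zero on $W$ we have
\begin{equation}\label{bezout-eq}
\sum_{W'}\delta(W')\le B\,\delta(W),
\end{equation}
where $W'$ runs over the irreducible components of its zero locus on $W$.

\begin{lem}\label{degree-lem}
(i) One has $\delta(\overline{\MM})\le\exp(O_n(g\log g))$.

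\noindent
(ii) There is an open substack $U\subset\MM_{g,N}$, meeting every fiber of the projection to $\MM_{g,n}$, such that $\delta(W)\ge B^{-\dim W}$ whenever $W$ meets $U$.
\end{lem}

\begin{proof}
(i) Kontsevich's identity \cite[Sec.\ 3.1]{Kon} states that
$$\sum_{d_1+\ldots+d_N=d}\ \int_{\overline{\MM}}\psi_1^{d_1}\cdots\psi_N^{d_N}\cdot\prod_i\frac{(2d_i-1)!!}{x_i^{2d_i+1}}=\sum_\Gamma\frac{2^{-v(\Gamma)}}{|\operatorname{Aut}\Gamma|}\prod_e\frac{2}{x(e)}.$$
Here $\Gamma$ runs over the trivalent ribbon graphs of genus $g$ with $N$ numbered faces, $v(\Gamma)$ is the number of vertices, and $x(e)$ is the sum of the variables of the faces on the two sides of the edge $e$. Such a graph has $E=6g-6+3N$ edges, so there are at most $(2E)!\,N!$ graphs. Setting all $x_i=1$ shows that each integral is at most this number. Hence $\delta(\overline{\MM})\le N^d(2E)!\,N!$.

\noindent
(ii) The divisor $D_0=(2g+2)q_0$ embeds a smooth curve $C$ in $\P^{g+2}$. Let $U$ be the locus where $q_1,\ldots,q_{g+4}$ form a projective frame, and where each of the remaining marked points other than $q_0$ has nonzero first coordinate in this frame. For any $(C,p_1,\ldots,p_n)$ this holds for a general choice of the $q_j$.

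The affine coordinates of these remaining points are regular functions on $U$, and we claim that together they define a quasi-finite map. Indeed, a smooth curve embedded by a complete linear series of degree at least $2g+2$ is cut out by quadrics \cite{SD}. A quadric through $q_1,\ldots,q_{4g+5}$ contains $C$, because $4g+5>2(2g+2)$. So the coordinates determine $C$, the class of $D_0$, and all the marked points except $q_0$. The class of $D_0$ leaves finitely many possibilities for $q_0$.

If $I$ is a sum of $g+3$ distinct marked points other than $q_0$, then $\OO(D_0)$ is canonically trivial along $I$. So all the $\theta_{D_0-I}$ are sections of one line bundle $\LL_0$ on $\overline{\MM}$, the inverse of the determinant of cohomology of $\OO(D_0)$. Over $\MM_{g,N}$ they are, up to sign, the determinants of the evaluation maps $H^0(C,\OO(D_0))\to\C^I$. By Cramer's rule each of our affine coordinates is a ratio $s_1/s_2$ of two sections of $\LL_0^2$, with $s_2$ nowhere zero on $U$.

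Let $x\in W\cap U$. If $\dim W=0$ then $\delta(W)=1$, since a smooth curve with more than $2g+2$ marked points has no automorphisms. If $\dim W>0$ then some coordinate $s_1/s_2$ is nonconstant on $W\cap U$. Let $c$ be its value at $x$. The section $s_1-cs_2$ vanishes at $x$ and is not identically zero on $W$. Applying \eqref{bezout-eq} to a component of its zero locus through $x$, we conclude by induction on $\dim W$.
\end{proof}

Let $\cA$ be the set of divisors of degree $g-1$ of the form
$$D=\sum_{i=1}^na_ip_i-(q_1+\ldots+q_k)+(q_{g+1}+\ldots+q_{g+l}),$$
where $a_i\ge0$, $\sum a_i\le2g-2$, $0\le k\le g$ and $l\ge0$. The degree determines $l$ and forces $l\le2g-1$, so $|\cA|\le(2g)^{n+1}$.

Given a smooth pointed curve $(C,p_1,\ldots,p_n)$, choose general points $q_j$ to obtain a point $x\in U$. Then $\theta_D(x)\ne0$ if and only if $h^0(\sum a_ip_i)\le k$. For $\sum a_i\le2g-2$ the number $h^0(\sum a_ip_i)$ is one of the allowed values of $k$, and for larger degrees it is given by the Riemann--Roch theorem. So the set $\{D\in\cA\mid\theta_D(x)=0\}$ determines the semigroup.

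Define collections $\mathcal W_0,\ldots,\mathcal W_d$ of integral closed substacks as follows. Let $\mathcal W_0=\{\overline{\MM}\}$. Let $\mathcal W_{j+1}$ consist of the components of the zero loci of the nonzero restrictions $\theta_D|_W$, where $W\in\mathcal W_j$ and $D\in\cA$. By \eqref{bezout-eq},
$$\sum_{W\in\mathcal W_j}\delta(W)\le(B|\cA|)^j\,\delta(\overline{\MM}).$$
Starting from $\overline{\MM}$, pass to a smaller member through $x$ as long as some $\theta_D$ vanishes at $x$ but not on the whole current member. We end with a member $W\ni x$ such that, for all $D\in\cA$, one has $\theta_D(x)=0$ if and only if $\theta_D|_W=0$. Thus $W$ determines the semigroup. By Lemma \ref{degree-lem}(ii) we have $\delta(W)\ge B^{-d}$. Therefore
$$W_n(g)\le(d+1)\,B^d\,(B|\cA|)^d\,\delta(\overline{\MM}).$$
Since $d=O_n(g)$, while $B$ and $|\cA|$ are bounded by polynomials in $g$, Lemma \ref{degree-lem}(i) shows that the right-hand side is at most $g^{C_ng}$. This completes the proof of Theorem C. \qed

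\end{document}
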